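# Finite-size scaling functions of the ferromagnetic Ising model on locally tree-like regular expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-size scaling of the ferromagnetic Ising model on every sequence of regular expander graphs that are locally tree-like. No randomness, symmetry or lower bound on the girth is assumed. On a graph of $S$ sites, the transition is rounded over a window of width $S^{-1/2}$ in temperature and $S^{-3/4}$ in field. We prove that the rescaled partition function converges in this window to an explicit quartic integral whose constants depend only on the coordination number. This gives the scaling functions of the specific heat and the susceptibility with no adjustable parameter, and the limiting zeros of the partition function. Short cycles can displace the window by much more than its width, but they do not change its shape. The displacement is negligible for random regular graphs, for the bipartite lattice simulated by Kulkarni and Dhar, and for an explicit family of Ramanujan graphs.

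## 1. Introduction

The Bethe approximation [1, 2] gives the exact free energy per site of the Ising ferromagnet on large graphs that look locally like a regular tree [3]. If the graphs are also expanders, it describes the two ordered phases as well [4]. These results concern a fixed temperature. They do not say how the transition is rounded on a finite graph.

In high dimensions the rounding is expected to be governed by a single mode with a quartic free energy [5]. Kulkarni and Dhar [6] proposed that the same holds on random regular graphs. A heuristic coarse-graining led them to a free energy $a\varepsilon m^2+bm^4$, where $\varepsilon=T/T_c-1$ and $m$ is the magnetization per site. From it they obtained scaling functions, fitting $a$ and $b$ to simulations.

For the annealed model, Can [7] proved a quartic limit law for the magnetization at the critical point; see also [8] for the annealed free energy. The strongest quenched result known to us is that of Prodromidis and Sly [9]. They proved the quartic law, with the value of $b$ given below, on the uniform random regular graph at $T=T_c$ and zero field. Their proof uses moments over the graph ensemble and small subgraph conditioning, so it does not apply to a specified graph.

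In this paper we obtain the scaling function of both temperature and field, for individual graphs. Let $(V,E)$ be a $z$-regular graph on $S$ sites, with $z\ge3$ fixed, and put $q=z-1$. Multiple edges are allowed, but loops are not. We consider sequences with $S\to\infty$ that satisfy two conditions.

- **(C1)** The second largest adjacency eigenvalue is at most $z-\delta_0$, for a fixed $\delta_0>0$. Bipartite graphs are allowed.
- **(C2)** For each fixed radius, the fraction of sites whose ball of that radius is a tree tends to one.

We set the coupling and $k_B$ to one and write

$$Z(\beta,h)=\sum_\sigma e^{\beta\mathcal E+hM},\qquad \mathcal E=\sum_{uv\in E}\sigma_u\sigma_v,\qquad M=\sum_u\sigma_u,\qquad X=\frac{M}{S^{3/4}}.\tag{1}$$

The Bethe critical point is given by $\tanh\beta_c=1/q$. Define

$$\Phi(s,y)=\int_{-\infty}^{\infty}e^{\frac{z-2}{2}sx^2-bx^4+yx}\,dx,\qquad b=\frac{(z-1)(z-2)}{12z^2},\qquad \gamma=\frac{z^2(z-2)}{2(z-1)^2}.\tag{2}$$

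Let $Y_0$ be the variance of the probability density proportional to $e^{-bx^4}$. At zero field, $\langle X^2\rangle$ increases strictly with $\beta$ from $S^{-1/2}$ to $S^{1/2}$. We define $\beta_S$ by $\langle X^2\rangle_{\beta_S}=Y_0$.

**Theorem 1.** *Under (C1) and (C2), $\beta_S\to\beta_c$. Moreover, locally uniformly in $(s,y)\in\mathbb C^2$,*

$$\frac{Z(\beta_S+sS^{-1/2},\,yS^{-3/4})}{Z(\beta_S,0)}\;e^{-s\langle\mathcal E\rangle_{\beta_S}/\sqrt S}\;\longrightarrow\; e^{\frac{\gamma}{2}s^2-\frac{z-2}{2}Y_0s}\,\frac{\Phi(s,y)}{\Phi(0,0)} .\tag{3}$$

The limit may be differentiated any number of times. Take $\beta=\beta_S+sS^{-1/2}$ and $h=0$, and let $\mathrm{Var}_s$ denote the variance for the density proportional to $e^{(z-2)sx^2/2-bx^4}$. The specific heat $C_v=\beta^2\mathrm{Var}(\mathcal E)/S$ and the absolute susceptibility $\chi_{abs}=\beta\,\mathrm{Var}|M|/S$ then satisfy

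$$C_v\to\beta_c^2\Big[\gamma+\frac{(z-2)^2}{4}\mathrm{Var}_s(x^2)\Big],\qquad S^{-1/2}\chi_{abs}\to\beta_c\,\mathrm{Var}_s|x| .\tag{4}$$

By Hurwitz's theorem, the rescaled Lee–Yang and Fisher zeros converge to the zeros of $\Phi$.

The second result locates the window. A trail is a walk that repeats no edge. Let $N_j$ be the number of closed trails of length $j$, counted with starting point and direction.

**Theorem 2.** *Assume (C1), (C2) and*

$$\sum_{j\le(\log S)^2}N_j\,q^{-j}=o(\sqrt S).\tag{5}$$

*Then $\sqrt S(\beta_S-\beta_c)\to0$, so (3) and (4) hold with $\beta_c$ in place of $\beta_S$.*

These hypotheses hold in probability for random regular graphs, which recovers the regular-graph theorem of [9]. They also hold for the lattice simulated in [6]. In the notation of [6], the constant $a$ is therefore $(z-2)\beta_c/2$. For $z=3$,

$$a=\tfrac14\log3\approx0.2747,\qquad b=\tfrac1{54}\approx0.0185 .$$

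The values fitted in [6] for $\varepsilon\ge0$ were $0.275$ and $0.018$. The total step in the specific heat is $a^2/2b=\frac{27}{16}(\log 3)^2\approx2.04$, which should replace the value $3/2$ used there.

Our main tool is the backbone expansion of Aizenman [10]. Comparison with non-backtracking walks has been used before for percolation and self-avoiding walks on finite graphs [11, 12], and for the critical Ising model on random graphs [13]. We show that raising the temperature and deleting a backbone both multiply the distribution of $X$ by a Gaussian factor. An exact identity relates the two operations, and it forces the distribution to be quartic.

Section 2 treats the Bethe recursion on a finite graph. Section 3 sets up the expansion and the basic bounds. Section 4 computes how the correlation across one edge varies in the window. Theorem 1 is proved in Section 5 and Theorem 2 in Section 6.

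## 2. The Bethe recursion on a finite graph

Write $\theta=\tanh\beta$. On the Bethe lattice, the linearized recursion multiplies the effective field by $q\theta$ at each level, so $\theta_c=1/q$. On a finite graph the same recursion is given by $\theta B$, where $B$ is the non-backtracking operator. For a directed edge $e$ with reverse $\bar e$, the value $(Bf)(e)$ is the sum of $f(e')$ over the $q$ edges $e'\ne\bar e$ that leave the head of $e$.

Let $\Pi$ denote the average over directed edges, and let $\|f\|_r=(\Pi|f|^r)^{1/r}$. A function on sites is regarded as a function of the head of an edge. Given $\theta^*$, put

$$Q=\tfrac12(1+\theta^*B),\qquad \kappa=\tfrac12(1+q\theta^*).$$

We write $Q_c$ for $Q$ at $\theta^*=\theta_c$.

**Lemma 1.** *For each $1<r<\infty$ there are $C$, $\delta>0$ and $\lambda<1$ such that, whenever $|\theta^*-\theta_c|\le\delta$,*

$$\|Q^j-\kappa^j\Pi\|_{r\to r}\le C\lambda^j\qquad(j\ge0).\tag{6}$$

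*Consequently, if $f,g\ge0$ and $f\le\theta^*Bf+g$, then*

$$\|f\|_r\le C(\|f\|_1+\|g\|_r).\tag{7}$$

*Proof.* We use the standard block decomposition of $B$ (see [14]). For an adjacency eigenvector with eigenvalue $\mu$, let $f^+$ and $f^-$ be its values at the head and the tail of an edge. Then $Bf^-=qf^+$ and $Bf^+=\mu f^+-f^-$. The spans of these pairs are mutually orthogonal, and on each the eigenvalues of $B$ solve $\zeta^2-\mu\zeta+q=0$. On their orthogonal complement, $Bf(e)=-f(\bar e)$.

By (C1), $Q_c$ therefore acts on functions of mean zero as an orthogonal sum of blocks of size at most two. The blocks have norm at most one and spectral radius bounded away from one. This gives (6) for $Q_c$ and $r=2$. Interpolation with the trivial bounds at $r=1,\infty$ gives it for all $r$.

Choose $n$ with $\|Q_c^n-\Pi\|_{r\to r}\le\frac14$. For small $\delta$ we have $\|Q^n-\kappa^n\Pi\|_{r\to r}\le\frac12$, and (6) follows by taking powers. Finally, $f\le Q^nf+\sum_{j<n}Q^jg$ gives (7). ∎

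## 3. The backbone expansion

### 3.1. Deleting edges

Let $\tau=\tanh h\ge0$. For $H\subseteq E$, let $\langle\cdot\rangle_H$ be the Ising measure with edge set $H$, and let $G_H(u,v)=\langle\sigma_u\sigma_v\rangle_H$. Put

$$W(H)=2^{-S}\sum_\sigma\prod_{uv\in H}(1+\theta\sigma_u\sigma_v)\prod_u(1+\tau\sigma_u).$$

Thus $Z=2^S(\cosh\beta)^{zS/2}(\cosh h)^S\,W(E)$. We use three classical inequalities.

- **Griffiths [15].** Products of spins have nonnegative means and covariances. Their means therefore increase with $H$, $\beta$ and $h$.
- **Lebowitz [16].** A four-spin correlation is at most the sum, over its three pairings, of products of two-spin correlations. This extends to $h>0$ by adding a ghost spin.
- **GHS [17].** The covariance of two spins is non-increasing in $h\ge0$. In particular, at zero field, $\langle e^{yX}\rangle\le e^{y^2\langle X^2\rangle/2}$.

Griffiths' inequality gives

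$$G_H(u,v)\ge\theta\,G_H(u',v)\qquad\text{if } uu'\in H.\tag{8}$$

Let $u'$ be either endpoint of an edge $e\in H$. Integrating the Lebowitz inequality over the coupling on $e$ and using (8) gives

$$0\le G_H(u,v)-G_{H\setminus e}(u,v)\le C\,G_H(u,u')\,G_H(u',v).\tag{9}$$

For $e=uu'\in H$ and any observable $f$, we also have the exact relations

$$\frac{W(H)}{W(H\setminus e)}=1+\theta G_{H\setminus e}(u,u'),\qquad \frac{W(H)}{W(H\setminus e)}\langle\sigma_uf\rangle_H=\langle(\sigma_u+\theta\sigma_{u'})f\rangle_{H\setminus e}.\tag{10}$$

Fix an order of the edges at each site. Let $e_1,\dots,e_n$ be the edges of $H$ at $u$, directed towards $u_1,\dots,u_n$, and let $H_j=H\setminus\{e_1,\dots,e_j\}$. Repeated use of (10) gives

$$\langle\sigma_uf\rangle_H=\theta\sum_{j=1}^n\frac{W(H_j)}{W(H)}\langle\sigma_{u_j}f\rangle_{H_j}+\frac{W(H_n)}{W(H)}\langle\sigma_uf\rangle_{H_n}.\tag{11}$$

All the ratios lie in $[2^{-z},1]$. The $j$th term of the sum is a *move* to $u_j$. The last term is a *stop*, and in it $u$ is isolated. Iterating (11) produces trails, called *backbones*.

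A *state* is a pair $\xi=(H,e)$, where $e$ is a directed edge not in $H$. If $u$ is the head of $e$, the *children* of $\xi$ are the states $(H_j,e_j)$. For parameters $p=(\theta,h)$, define

$$(P_pg)(\xi)=\theta\sum_j\frac{W(H_j)}{W(H)}\,g(H_j,e_j).$$

If $g\ge0$ depends only on the edge, then $P_pg\le\theta Bg$. For $g_v(\xi)=G_H(u,v)$, equation (11) says that

$$g_v-P_pg_v=\frac{W(H_n)}{W(H)}\ \text{ if }u=v,\qquad 0\le g_v-P_pg_v\le\tau\ \text{ otherwise}.\tag{12}$$

### 3.2. Bounds in the window

Consider parameters in a range $\theta^*-O(S^{-1/2})\le\theta\le\theta^*$ and $0\le h\le h^*\le S^{-3/4}$. Assume that $\theta^*\to\theta_c$, and that $\langle X^2\rangle$ is bounded at $(\theta^*,0)$. A star denotes evaluation at $(\theta^*,h^*)$, and $G^*=G_E^*$. Let

$$\chi(u)=\langle\sigma_uM\rangle_{E,\theta^*,0},\qquad w(u)=1+\frac{\chi(u)}{\sqrt S},\qquad F_v(e)=G^*_{E\setminus e}(\mathrm{head}\,e,\,v).$$

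By (8), the values of $w$ at neighbouring sites agree up to a constant factor. For $e$ with tail $v$, define $I_m(e)=(Q^mF_v)(e)$. In particular, $I_0(e)$ is the correlation across $e$ after $e$ has been removed.

**Lemma 2.** *The following hold for every $r<\infty$, every $H$, and all $p,p'$ in the range.*

(a) *$\|w\|_r\le C_r$. Hence $\max w=S^{o(1)}$.*

(b) *$\langle\sigma_u\rangle_H\le h\sqrt S\,w(u)$, $\ \sum_vG^*(u,v)\le C\sqrt S\,w(u)$, and $\sum_vG^*(u,v)^2\le Cw(u)^2$.*

(c) *$|G_H^p(u,v)-G_H^{p'}(u,v)|\le CS^{-1/2}w(u)w(v)$.*

(d) *For some $\lambda<1$, uniformly in $m=O(\log S)$, we have $I_m\le\tilde I_m+S^{-1/3}$ with $\|\tilde I_m\|_r\le o(1)\lambda^m$.*

*Proof.* (a) At $(\theta^*,0)$, let $f(e)=\langle\sigma_uM\rangle_{E\setminus e}$, where $u$ is the head of $e$. By (11), $f\le\theta^*Bf+1$. By (10), $f(e)\le\chi(u)\le f(e)+f(\bar e)$. Thus (7) gives $\|\chi\|_r\le C\Pi\chi=O(\sqrt S)$.

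(b) The first bound follows from GHS. At zero field, apply (7) with $r=2$ to $F_v\le\theta^*BF_v+1_v$. Together with (10), this gives $\|G_E(\cdot,v)\|_2\le Cw(v)/\sqrt S$. By GHS, the field increases $G_H(u,v)$ by at most $\langle\sigma_u\rangle\langle\sigma_v\rangle\le S^{-1/2}w(u)w(v)$. The other two bounds follow.

(c) The dependence on $h$ has just been bounded. The Lebowitz inequality, Cauchy–Schwarz and (b) give $\partial_\beta G_H(u,v)\le Cw(u)w(v)$.

(d) Use (6) with $r=2$, together with $\|g\|_\infty\le\sqrt{zS}\,\|g\|_2$. This gives

$$I_m\le Cw\,(\lambda^m+\kappa^mS^{-1/2}).$$

We also have $F_v\le QF_v+1_v+\tau^*$. Fix $m$ and $n$. If a large enough ball around $e$ is a tree, then no non-backtracking walk from $e$ returns to its tail within $m+n$ steps. For such $e$,

$$I_m(e)\le I_{m+n}(e)+C_{m,n}\tau^*.$$

On the other edges we use $I_m\le\kappa^m$. By (C2), $\limsup_S\|I_m\|_r\le C\lambda^{m+n}$. As $n$ is arbitrary, $\|I_m\|_r\to0$ for each fixed $m$. Now take $\tilde I_m=\min(I_m,Cw\lambda^m)$ and replace $\lambda$ by $\sqrt\lambda$. ∎

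### 3.3. Convergence of $\beta_S$

Work at $\theta=\theta^*$ and $h^*=0$, with $f$ as in the last proof. Apply (11) to $f(e)$. The ratios in (11) are at least $1-\sum_iI_0(e_i)$. By (9), $\langle\sigma_{u_j}M\rangle_{H_j}\ge f(e_j)-CI_0(e_j)\chi(u)$. Averaging over $e$, and using (10) for the second formula, we obtain

$$1-C\,\Pi(I_0\chi)\le(1-q\theta)\,\Pi f\le1,\qquad(1+\theta)\,\Pi f=\Pi[(1+\theta I_0)\chi].\tag{13}$$

Let $\theta_S=\tanh\beta_S$. At $\theta_S$ we have $\Pi f\to\infty$, so the upper bound in (13) gives $\liminf\theta_S\ge\theta_c$.

Suppose that $\theta_S\ge\theta_c+\delta$ along a subsequence, with $\delta>0$ small enough for Lemma 1 at $r=2$. Then $\langle X^2\rangle\le Y_0$ at $\theta^*=\theta_c+\delta$. The proofs of $\|\chi\|_2\le C\Pi\chi$ and $\|I_0\|_2\to0$ above use only $r=2$, so they apply at this fixed $\theta^*$. The lower bound in (13) then gives $q\delta\,\Pi f\le o(1)\Pi\chi$. This contradicts $\Pi f\ge\Pi\chi/2$. Hence $\theta_S\to\theta_c$.

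## 4. The correlation across an edge

From now on we parametrize the window by $p=(t,y)$, with

$$\theta=\theta_S(1+tS^{-1/2}),\qquad h=yS^{-3/4},\qquad -C\le t\le t^*,\qquad 0\le y\le1 .$$

Here $t^*\ge0$ is bounded and is such that $\langle X^2\rangle$ is bounded at $(t^*,0)$. The choice $t^*=0$ is always allowed. Let $p_0=(0,0)$, and define

$$Y_H(p)=\langle X^2\rangle_{H,p},\qquad \psi_H^p(u)=S^{-1/2}\langle\sigma_uM\rangle_{H,p},\qquad \psi_H=\psi_H^{p_0},\qquad \varphi_H=\frac{\psi_H}{Y_H(p_0)} .$$

We regard $\psi$ and $\varphi$ as functions of a state by evaluating them at its head.

Call $H$, or a state with edge set $H$, *$K$-admissible* if $|E\setminus H|\le K\sqrt S$ and $Y_H(p_0)\ge1/K$. On such states $\varphi\le Kw$. By (9) and Lemma 2, deleting one edge changes $Y_H(p)$ by at most $S^{-1/2+o(1)}$. Thus $O(\log S)$ moves from a $K$-admissible state lead to $2K$-admissible states. All estimates below are uniform over $p$ and over $K$-admissible $H$, for any fixed $K$.

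Put $P=P_{p_0}$ and $L=\frac12(1+P)$. A step of $L$ either waits or makes a move, and $Lg\le Qg$ for nonnegative functions of the edge. Let $k=\lceil C_0\log S\rceil$, with $C_0$ a large constant. Then $k\kappa^k=S^{o(1)}$. By (11),

$$0\le\psi-P\psi\le S^{-1/2}.\tag{14}$$

The next lemma says that distant correlations factorize. The difficulty is that comparison with $Q$ loses a factor $\kappa^k$, which need not be bounded. We use (14) to remove this loss.

**Lemma 3.** *Let $\xi=(H,e)$ be admissible, with head $u$. Then:*

(i) $L^kw(\xi)\le Cw(u)$.

(ii) $L^k|(1+\theta_c)\varphi-1|(\xi)\le o(1)w(u)$.

(iii) *For every site $v$,*

$$|\sqrt S\,G_H^p(u,v)-\varphi_H(u)\psi_H^p(v)|\le o(1)w(u)w(v)+2\Gamma(e,v).$$

*Here $\Gamma\ge0$ does not depend on $H$, and its average over either variable, with the other fixed, is $O(S^{-1/5})$.*

(iv) $|\psi_H^p(u)-\varphi_H(u)Y_H(p)|\le o(1)w(u)$.

*Proof.* Fix $v$. For a state $(H',e')$ with head $u'$, put $f(H',e')=\sqrt S\,G^p_{H'}(u',v)$. Let

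$$f_0(e')=f(H\setminus e',e'),\qquad \bar f=\frac{\psi_H^p(v)}{1+\theta_c}.$$

*Step 1: $f_0$ is nearly constant.* We claim that

$$\|f_0-\bar f\|_{4/3}=o(1)w(v).\tag{15}$$

Lemma 2(b) gives $\|f_0\|_2\le Cw(v)$. By (12) and monotonicity in the edge set, the function

$$Qf_0+\sqrt S(1_v+\tau^*)-f_0$$

is nonnegative. Its mean is $(\kappa-1)\Pi f_0+o(1)=o(1)w(v)$. Hence $\|(1-Q_c)f_0\|_1=o(1)w(v)$. Interpolation with the bound at $r=2$ gives the same estimate at $r=4/3$. By (6), $1-Q_c$ has a bounded inverse on functions of mean zero, so $\|f_0-\Pi f_0\|_{4/3}=o(1)w(v)$.

For $e'\in H$ with head $u'$, equation (10) gives

$$(1+O(I_0(e')))\sqrt S\,G_H^p(u',v)=f_0(e')+\theta f_0(\bar e').$$

Average this over $e'$. Since $\|I_0\|_2\to0$ and $|E\setminus H|=o(S)$, Cauchy–Schwarz gives $\Pi f_0=\bar f+o(1)w(v)$. This proves (15).

*Step 2: the endpoint spreads out.* Define $\mu_j$ by $L^jg(\xi)=\Pi(\mu_jg)$ for functions $g$ of the edge. Let $a_j=\Pi\mu_j=L^j1(\xi)$. Choose $\lambda<1$ valid in Lemma 2(d) and in (6) at $r=4/3$ and $r=2$. Fix $\lambda_1\in(\lambda,1)$, and put

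$$A_j=S\lambda_1^j+\sum_{i\le j}\lambda_1^{j-i}a_i .$$

We have $\mu_{j+1}\le Q^{\mathsf T}\mu_j$ and $\|\mu_0\|_4\le zS$. For a large fixed $n$, the dual of (6) gives $\|\mu_{j+n}\|_4\le\kappa^na_j+\lambda_1^n\|\mu_j\|_4$. Therefore

$$\|\mu_j\|_4\le CA_j.\tag{16}$$

*Step 3: the deleted edges have little effect.* Consider a history of $j\le k$ steps from $\xi$. In this step, $(H^{(i)},e^{(i)})$ denotes its state at time $i$, and $u^{(i)}$ the head of that state.

A move at time $i+1$ deletes at most $q$ edges, all incident to $u^{(i)}$. We apply (9) to each such edge, within subgraphs of $E\setminus e^{(j)}$. This gives

$$0\le f_0(e^{(j)})-f(H^{(j)},e^{(j)})\le C\sqrt S\sum_{i<j:\ \text{move at }i+1}F_{u^{(i)}}(e^{(j)})\,G^*(u^{(i)},v).$$

Sum the factor $F_{u^{(i)}}(e^{(j)})$ over that move and the later steps, with their weights. The result is at most $C(BI_{j-i-1})(e^{(i)})$. Hence

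$$L^j|f-\bar f|(\xi)\le\Pi(\mu_j|f_0-\bar f|)+C\sum_{i<j}\Pi\big(\mu_i\,\sqrt S\,G^*(\cdot,v)\,BI_{j-i-1}\big).$$

Define

$$\Gamma(e,v)=C\sum_{i<k}Q^i\big[S^{1/6}G^*(\cdot,v)+\sqrt S(1_v+\tau^*)\big](e).$$

By Lemma 2, both averages of $\Gamma$ are at most $S^{-1/4+o(1)}$.

Split $I_m$ as in Lemma 2(d). The constant part $S^{-1/3}$ contributes at most $\Gamma$. For the part $\tilde I_m$, use Hölder's inequality with exponents $4,2,4$. By (16), it contributes $o(1)w(v)\sum_{i<j}\lambda^{j-i}A_i$. Since $A_i\le\lambda_1^{i-j}A_j$, and since (15) controls the first term, we obtain

$$L^j|f-\bar f|(\xi)\le o(1)w(v)A_j+\Gamma(e,v).\tag{17}$$

*Step 4: the total weight is bounded.* Take $p=p_0$ in (17) and average over $v$. With $\bar\psi=Y_H(p_0)/(1+\theta_c)$, this gives

$$L^j|\psi-\bar\psi|(\xi)\le o(1)A_j+o(1).$$

By (14), $L^j\psi(\xi)\le\psi(\xi)\le w(u)$. Admissibility bounds $\bar\psi$ from below. Hence $a_j\le Cw(u)+o(1)A_j$.

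Since $A_j=\lambda_1A_{j-1}+a_j$, it follows that $A_j\le\sqrt{\lambda_1}A_{j-1}+Cw(u)$. As $A_0=S+1$, a large $C_0$ gives $A_k\le Cw(u)$.

Now (i) follows from (16), and (ii) follows from the last display. That display and (14) also give

$$a_k=(1+\theta_c)\varphi_H(u)+o(1)w(u).$$

By (10) and Lemma 2(c), the weights of $P_p$ and $P$ differ by a factor $1+O(S^{-1/2}w^2)$. Thus (12) gives

$$|f-Pf|\le Cw^2G^*(\cdot,v)+\sqrt S(1_v+\tau^*),$$

and therefore $|f(\xi)-L^kf(\xi)|\le\Gamma(e,v)$. Combining this with (17) and the value of $a_k$ proves (iii). Averaging (iii) over $v$ proves (iv). ∎

For nearby sites the correlation contains a contribution from short paths, which may be far larger than $S^{-1/2}$. We next show that this contribution does not affect the variation across the window.

Write $\Delta$ for the value at $p$ minus the value at $p_0$. Call a function of the edge *small* if it does not depend on $H$ or $p$ and all its norms $\|\cdot\|_r$, $r<\infty$, tend to zero.

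**Proposition 4.** *There is a small function $\epsilon$ such that, for admissible $H$ and every edge $e=vu\notin H$,*

$$\big|\sqrt S\,\Delta\log(1+\theta G_H(u,v))-\theta_c\,\varphi_H(u)\varphi_H(v)\,\Delta Y_H\big|\le\epsilon(e).\tag{18}$$

*The same holds with $\theta G_H/(1+\theta G_H)$ in place of the logarithm.*

*Proof.* Direct $e$ from $v$ to $u$, and let $\xi=(H,e)$. Put $D=\sqrt S\,\Delta g_v$, with $g_v$ as in (12). By (12) and Lemma 2(c),

$$|D-PD|\le Cw^2F_v+CS^{-1/4}.$$

Hence $D(\xi)=L^kD(\xi)+O(J(e))+o(1)$, where

$$J(e)=\sum_{i<k}Q^i(w^2F_v)(e)\le\sum_{i<k}(Q^iw^4)(e)^{1/2}\,I_i(e)^{1/2}.$$

The inequality uses Cauchy–Schwarz and $F_v\le1$. By Lemma 2(a) and (d), $J$ is small.

Let $\xi'=(H',e')$ be a state reached after $k$ steps, with head $u'$. Apply Lemma 3(iii) at $\xi'$, and Lemma 3(iv) at the state $(H',\bar e)$. This gives

$$D(\xi')=\varphi(\xi')\,\varphi_{H'}(v)\,\Delta Y_{H'}+O\big(o(1)w(u')w(v)+\Gamma(e',v)\big).$$

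By (6), $Q^k\Gamma(\cdot,v)\le(\kappa^k+CS\lambda^k)\,\Pi\Gamma(\cdot,v)=o(1)$. With Lemma 3(i), the error terms therefore contribute $o(1)w(u)w(v)$ to $L^kD(\xi)$. We may replace $Y_{H'}$ by $Y_H$ at the same cost.

It remains to replace $\psi_{H'}(v)$ by $\psi_H(v)$. By (9), a move from a state with edge $e''$ decreases this quantity by at most $C(wF_v)(e'')$. By (14), the total weight of the later steps, multiplied by $\psi(\xi')$, is at most $w(e'')$. The replacement therefore costs $O(J(e))$.

Finally, (14) gives $L^k\psi(\xi)=\psi(\xi)+o(1)$. We conclude that

$$\sqrt S\,\Delta G_H(u,v)=\varphi_H(u)\varphi_H(v)\,\Delta Y_H$$

up to a small function. Both versions of (18) follow, because $G_H(u,v)\le I_0(e)$, $\sqrt S\,\Delta\theta=O(1)$ and $\sqrt S\,|\Delta G_H|\le Cw^2$. ∎

## 5. Derivation of the scaling functions

Pass to a subsequence along which the law of $X$ at $p_0$ converges to a measure $\rho$. By GHS, $\rho$ is even and sub-Gaussian, with variance $Y_0$. We shall identify $\rho$, which gives convergence along the whole sequence. Two constants will appear:

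$$\alpha=\frac{z}{2}\,\frac{\theta_c}{(1+\theta_c)^2}=\frac{q}{2z},\qquad c=\frac{z-2}{3z}.$$

Note that $b=\alpha c/2$.

### 5.1. Dependence on the temperature

**Lemma 5.** *For each $S$, let $\nu_\eta$, $0\le\eta\le\eta_S\le C$, be even probability measures whose Laplace transforms satisfy $R(\eta,y)\le e^{Cy^2}$. Put $Y=\partial_y^2R/R$. Suppose that $\nu_0\to\nu$, and that for each $y\in[0,1]$, uniformly in $\eta$,*

$$\log\frac{R(\eta,y)}{R(0,y)}=\pm\int_0^\eta[Y(\eta',y)-Y(\eta',0)]\,d\eta'+o(1).\tag{19}$$

*If $\eta\to\eta_\infty$, then $\nu_\eta$ converges, with all exponential moments, to the normalization of $e^{\pm\eta_\infty x^2}\nu$. Moreover,*

$$\pm\int_0^\eta Y(\eta',y)\,d\eta'\to\log\frac{\int e^{\pm\eta_\infty x^2+yx}\,d\nu}{\int e^{yx}\,d\nu}.$$

*Proof.* The functions $R$ are entire in $y$ and locally bounded. By (19) they are asymptotically equicontinuous in $\eta$. For any subsequential limit, put $\tilde R=R\exp(\pm\int_0^\eta Y(\eta',0)\,d\eta')$. This is a positive solution of $\partial_\eta\tilde R=\pm\partial_y^2\tilde R$ for $y\in[0,1]$, and hence for all real $y$ by analyticity.

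By Widder's theorem [18], a positive solution of the heat equation on the line is the Gaussian convolution of its values at any earlier time. Convolution over a time $\eta$ multiplies $e^{yx}$ by $e^{\eta x^2}$. For the minus sign, time runs in the direction of decreasing $\eta$. In both cases $\tilde R(\eta,\cdot)$ is the Laplace transform of $e^{\pm\eta x^2}\nu$. The last claim follows from $\partial_\eta\log\tilde R=\pm Y$. ∎

Differentiating $W=W(E)$ gives

$$\partial_t\log W=\frac{\theta_S}{\theta\sqrt S}\sum_{e=uv\in E}\frac{\theta G_{E\setminus e}(u,v)}{1+\theta G_{E\setminus e}(u,v)} .$$

Let $D_S$ be its value at $p_0$. Since $\|I_0\|_1\to0$, we have $D_S=o(\sqrt S)$.

Average (15) over $v$, with $H=E$. This shows that $\varphi_{E\setminus e}(\mathrm{head}\,e)\to(1+\theta_c)^{-1}$ in $\|\cdot\|_{4/3}$. This function is also bounded by $Cw$. Proposition 4 therefore gives

$$\partial_t\log W(t,y)=D_S+\alpha\,[Y_E(t,y)-Y_0]+o(1).\tag{20}$$

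Now $\langle e^{yX}\rangle_{t,0}=(1+o(1))\,W(t,y)/W(t,0)$, so Lemma 5 applies with $\eta=\alpha|t|$. The law of $X$ at $(t,0)$ converges to the normalization of $\rho_t=e^{\alpha tx^2}\rho$. Moreover, for all real $y$,

$$\frac{W(t,y)}{W(0,0)}\,e^{-tD_S}\to e^{-\alpha tY_0}\int e^{yx}\,\rho_t(dx).\tag{21}$$

We write $\langle\cdot\rangle^\infty_{t,y}$ for the average over the normalization of $e^{yx}\rho_t$.

### 5.2. Deleting a backbone

In this subsection $-1\le t\le0$ and $t^*=0$. Iterate (11) with $f=1$ until it stops, and sum over the starting site. This gives the exact identity

$$W(E)\langle M\rangle_E=\tau\sum_\omega\theta^{|\omega|}\,W(E_\omega).$$

Here $\omega$ runs over all backbones, $|\omega|$ is the number of moves, and $E_\omega$ is the set of edges left at the end. Define

$$\pi_p(\omega)=S^{-3/2}\,\theta^{|\omega|}\,\frac{W_p(E_\omega)}{W_p(E)} .\tag{22}$$

The total mass of $\pi_p$ is $\langle X\rangle_p/(\tau S^{3/4})$. For $\pi_0=\pi_{p_0}$ it is $Y_0$.

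Give an initial segment of a backbone the weight $\theta^{\text{moves}}\,W(H)/W(E)$, where $H$ is its current edge set. The segments from $o$ to $v$ have total weight at most $2^zG^*(o,v)$. To see this, iterate (11) with $f=\sigma_v$ and keep only the terms that stop at $v$.

The continuations of such a segment have total relative weight $\langle\sigma_v\rangle_H/\tau\le C\sqrt S\,w(v)$, with the limit taken when $\tau=0$. By Lemma 2(b), every function $g\ge0$ on sites therefore satisfies

$$\sum_\omega\pi_p(\omega)\;S^{-1/2}\sum_{v\in\omega}g(v)\le C\,\Pi(w^2g).\tag{23}$$

Visits are counted with multiplicity. In particular, $|\omega|/\sqrt S$ is tight.

**Lemma 6.** *In $\pi_0$-measure, with $\ell=|\omega|/\sqrt S$,*

$$\frac{\pi_p(\omega)}{\pi_0(\omega)}-e^{t\ell}\,\frac{\langle e^{-c\ell x^2}\rangle^\infty_{t,y}}{\langle e^{-c\ell x^2}\rangle^\infty_{0,0}}\longrightarrow0 .\tag{24}$$

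*The ratios $\pi_p/\pi_0$ are uniformly integrable with respect to $\pi_0$.*

*Proof.* Restrict to $\ell\le\ell_0$, and fix $K>2z\ell_0$, to be enlarged in Step 3. Delete the edges of $E\setminus E_\omega$ one at a time, in their order along $\omega$, as long as the edge set remains $K$-admissible. When the deletion of $uv$ leaves $H$, advance a clock $\eta$ by

$$S^{-1/2}\,\theta_c\,\varphi_H(u)\,\varphi_H(v).$$

*Step 1: most visited states are typical.* Let $\mu(\xi)$ be $S^{-1}$ times the weight, at $p_0$, of the segments ending in the state $\xi$. The bound on segments gives $\mu(g)\le C\sqrt S\,\Pi(wg)$ for functions $g\ge0$ on sites.

The difference $\mu-\mu P$ is a positive measure of mass at most $z$, coming from the first move. Hence $\mu-\mu L^k$ is positive, with mass $S^{o(1)}$.

Let $\zeta=|(1+\theta_c)\varphi-1|$ on $2K$-admissible states, and let $\zeta=0$ elsewhere. Enlarging an edge set preserves admissibility, so Lemma 3(ii) gives $L^k\zeta\le o(1)w$ on all states. Therefore

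$$\mu(P\zeta)\le\mu(\zeta)\le o(1)\mu(w)+S^{o(1)}=o(\sqrt S).$$

Call a $K$-admissible state *good* if $\zeta+P\zeta\le\epsilon_S$, and *bad* otherwise. If $\epsilon_S\to0$ slowly enough, the bad states have $\mu$-mass $o(\sqrt S)$.

The $\pi_0$-mass of visits to a state $\xi$ is $\mu(\xi)\psi(\xi)$. By Cauchy–Schwarz, the $\pi_0$-integral of the sum of $w^2$ over bad visits is at most

$$\mu(w^6)^{1/2}\,\mu(\text{bad})^{1/2}=o(\sqrt S).$$

Thus the bad visits are $o(\sqrt S)$ in number and contribute $o(1)$ to the clock, in $\pi_0$-measure. The first and last sites of $\omega$ also contribute $o(1)$.

*Step 2: the rate of the clock.* At a good state, $\varphi$ is $(1+\theta_c)^{-1}+o(1)$ both at the state and at each child. Since $q\theta_S\to1$, equation (14) forces the state to have $q$ children, with all the ratios $W(H_j)/W(H)$ equal to $1+o(1)$. Applying (11) in $H_i$ then gives

$$\varphi_{H_i}(u_i)=\frac1{1+\theta_c}+o(1),\qquad\varphi_{H_i}(u)=\frac{(q-i)\theta_c}{1+\theta_c}+o(1).$$

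We have $\theta_c/(1+\theta_c)=1/z$. The move to the $j$th child therefore advances the clock by $S^{-1/2}(c_j+o(1))$, where

$$c_j=\frac1{z^2}\sum_{i\le j}(q-i),\qquad\frac1q\sum_{j=1}^qc_j=\frac{q^2-1}{3z^2}=c .$$

A backbone is determined by its starting site, its first move, and its later choices $j\in\{1,\dots,q\}$. For $\ell\le\ell_0$ its weight is at most $\theta_S^{|\omega|}=q^{-|\omega|}e^{o(\sqrt S)}$.

Fix $\delta>0$. By Hoeffding's inequality, only a fraction $e^{-\Omega(\sqrt S)}$ of the choice sequences have a partial sum of $c_j-c$ larger than $\delta\sqrt S$ in modulus. These sequences have total $\pi_0$-mass $o(1)$. So, in $\pi_0$-measure and uniformly in $n$, the clock after $n$ moves reads $cn/\sqrt S+o(1)$.

*Step 3: integration.* Let $H(\eta)$ be the edge set at clock time $\eta$. Sum (18) over the deletions, using (10). By (23), the errors total $o(1)$ in $\pi_0$-measure. This gives

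$$\Delta\log\frac{W(H(\eta))}{W(E)}=-\int_0^\eta\Delta Y_{H(\eta')}\,d\eta'+o(1),\tag{25}$$

uniformly in $\eta$ and $p$.

Consider any sequence of backbones for which the above errors tend to zero. Subtracting (25) at $(t,0)$ from (25) at $(t,y)$ gives (19), with the minus sign. By Lemma 5, the law of $X$ on $H(\eta)$ is asymptotic to its law on $E$ multiplied by $e^{-\eta x^2}$ and normalized.

In particular, $Y_H(p_0)$ stays above a positive constant that depends on $\ell_0$ but not on $K$. Choose $K$ so that this constant exceeds $2/K$. One deletion changes $Y_H$ by $o(1)$, so admissibility is never lost. The process thus reaches $E_\omega$, at clock time $c\ell+o(1)$.

The last assertion of Lemma 5 evaluates the integral in (25). Together with $(\theta/\theta_S)^{|\omega|}=e^{t\ell}+o(1)$, this proves (24).

Finally, (10) and Lemma 2(c) give

$$\frac{\pi_p(\omega)}{\pi_0(\omega)}\le\exp\Big(CS^{-1/2}\sum_{v\in\omega}w(v)^2\Big).$$

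By (23), the exponent has bounded integral with respect to $\pi_p$. Markov's inequality gives uniform integrability. ∎

### 5.3. The quartic form

Pass to a further subsequence along which the distribution of $\ell$ under $\pi_0$ converges to a measure $\pi(d\ell)$. Define the positive, possibly infinite, function

$$\Lambda(r)=\int\frac{e^{-r\ell}}{\langle e^{-c\ell x^2}\rangle^\infty_{0,0}}\;\pi(d\ell).$$

The mass of $\pi_p$ tends to $\langle x\rangle^\infty_{t,y}/y$. Integrating (24) therefore gives, for $0<y\le1$,

$$\int xe^{yx}\,\rho_t(dx)=y\int e^{yx}\,\Lambda(cx^2-t)\,\rho_t(dx).\tag{26}$$

Since $\rho_t$ is even, both sides are analytic for $|\mathrm{Re}\,y|<1$. Thus (26) holds for imaginary $y$. In the sense of distributions,

$$x\rho_t=-\frac{d}{dx}\big[\Lambda(cx^2-t)\,\rho_t\big].\tag{27}$$

The measure in brackets therefore has the density $\int_{x'>x}x'\rho_t(dx')$. Since $\Lambda>0$, the measure $\rho$ also has a density, and so the former density is continuous. It is positive exactly on $(-x_0,x_0)$, where $x_0\in(0,\infty]$ is the upper end of the support of $\rho$.

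It follows that $\Lambda(cx^2-t)$ is finite for almost all $0<x<x_0$, and hence for all of them by monotonicity. As a Laplace transform, it is smooth there. By (27), the density of $\rho$ is smooth and positive on this interval.

Write that density as $e^{-U(x^2)}$. Equation (27) becomes

$$U'(x^2)-\alpha t=\frac{\tfrac12+c\,\Lambda'(cx^2-t)}{\Lambda(cx^2-t)} .$$

The right side depends only on $cx^2-t$. It is unchanged if we increase $x^2$ by $\delta$ and $t$ by $c\delta$. Hence

$$U''=\alpha c=2b .$$

Thus $\rho$ has density proportional to $e^{-bx^4+b'x^2}$ on $(-x_0,x_0)$, for some $b'$. If $x_0$ were finite, the bracket in (27) would stay bounded away from zero as $x\uparrow x_0$, contradicting its continuity. So $x_0=\infty$. The variance is strictly increasing in $b'$ and equals $Y_0$, so $b'=0$. This identifies $\rho$.

### 5.4. Completion of the proof of Theorem 1

We first remove the restriction on $t^*$. Fix $t_0>0$, and choose $K>\langle x^2\rangle^\infty_{t_0,0}$. Let $t^*$ be the largest $t\le t_0$ with $Y_E(t,0)\le K$. Section 5.1 applies up to $t^*$ and gives $\limsup Y_E(t^*,0)<K$. Hence $t^*=t_0$ for large $S$, and (21) holds locally uniformly for all real $t$.

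Now let $\beta=\beta_S+sS^{-1/2}$, with $s$ real. Then

$$t=s\,\frac{1-\theta_S^2}{\theta_S}+O(S^{-1/2}),\qquad\alpha t\to\frac{z-2}{2}\,s .$$

The error $O(S^{-1/2})$ is negligible in $tD_S$, because $D_S=o(\sqrt S)$. The terms linear in $s$ from $tD_S$ and from $\frac{zS}{2}\log\cosh\beta$ add up to $s\langle\mathcal E\rangle_{\beta_S}/\sqrt S$. The quadratic term from $\frac{zS}{2}\log\cosh\beta$ tends to $\frac z4(1-\theta_c^2)s^2=\gamma s^2/2$. This proves (3) for real $s$ and $y$.

The left side of (3) is the joint Laplace transform of $(\mathcal E-\langle\mathcal E\rangle)/\sqrt S$ and $X$ at $\beta_S$. Convergence at all real points makes it locally bounded on $\mathbb C^2$. Vitali's theorem completes the proof. ∎

## 6. Position of the critical window

### 6.1. Proof of Theorem 2

Take $\theta=\theta^*=\theta_c(1-R/\sqrt S)$ and $h^*=0$, with $R$ large and fixed. The inequality $f\le\theta Bf+1$ of Section 3 gives $\chi(u)\le2\sqrt S/R$ at every site.

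Let $e$ have tail $v$. Expand $I_0(e)=g_v(E\setminus e,e)$ by (12), using $k$ steps of $\frac12(1+P_p)$. Coefficientwise,

$$\frac12\sum_{j<k}\Big(\frac{1+P_p}{2}\Big)^j\le\sum_{j<k}P_p^{\,j}.$$

So each closed trail of length $j\le k$ that starts with $e$ contributes at most $\theta^{j-1}$. By (6), the remainder is at most $Q^kF_v(e)\le\chi(v)/S+o(S^{-1/2})$. Condition (5) therefore gives

$$\Pi I_0\le o(S^{-1/2})+\frac{C}{R\sqrt S}.$$

Substituting in (13), we find

$$\frac{1+\theta_c}{\langle X^2\rangle}=R+O(1/R)+o(1).\tag{28}$$

On the other hand, $\langle x^2\rangle^\infty_{t,0}$ is an increasing bijection from $\mathbb R$ to $(0,\infty)$. Since $2\alpha=1/(1+\theta_c)$, expansion about the Gaussian gives

$$\frac{1+\theta_c}{\langle x^2\rangle^\infty_{t,0}}=-t+O(1/|t|)\qquad(t\to-\infty).$$

By Theorem 1 and the monotonicity of $\langle X^2\rangle$ in $\theta$, equation (28) shows that our $\theta$ corresponds to $t=-R+O(1/R)+o(1)$. Hence $\limsup\sqrt S\,|\theta_S-\theta_c|=O(1/R)$. Let $R\to\infty$. ∎

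### 6.2. Examples

**Random regular graphs.** Condition (C1) holds with high probability by Friedman's theorem [19]. In the pairing model, the last edge of a trail has not been explored before, so it closes the trail with probability $O(1/S)$. Thus $\mathbb EN_j=O(q^j)$ for $j\le(\log S)^2$. Conditioning the graph to be simple costs a constant factor. This gives (C2) and (5) in probability.

**The lattice of Kulkarni and Dhar.** This lattice [6, 20] is a cycle of length $S$, together with a uniform random matching between its even and odd sites. A closed trail shorter than $S$ contains a matching edge. Taking that edge last gives $\mathbb EN_j=O(j2^j)$ for $j\le(\log S)^2$, which yields (C2) and (5).

For (C1), consider a set of $n\le S/2$ sites with at most $\delta n$ boundary edges. It is determined up to complement by its boundary on the cycle, so there are at most $2(eS/\delta n)^{\delta n}$ candidates. Each candidate contains between $(1-\delta)n/2$ and $(1+\delta)n/2$ sites of each parity. All but $\delta n$ of its even sites must be matched inside it. This has probability at most

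$$(e/\delta)^{\delta n}\,\big[(1+\delta)n/S\big]^{(1-3\delta)n/2}.$$

For small $\delta$, the product of the two bounds is at most $2(n/S)^{n/4}$, whose sum over $n$ tends to zero. Cheeger's inequality now gives (C1) with high probability.

**Ramanujan graphs.** The bipartite graphs of Lubotzky, Phillips and Sarnak [21] have girth at least $(\frac43-o(1))\log_qS$. They also satisfy $N_j\le\operatorname{tr}B^j\le2q^j+CSq^{j/2}$. The sum in (5) is therefore at most $S^{1/3+o(1)}$.

**A displaced window.** Theorem 1 is false in general with $\beta_c$ in place of $\beta_S$. Take cubic expanders of growing girth, and replace each site of a maximal $R$-separated set by a triangle. The spectral gap stays bounded below, uniformly in $R$.

Fix $R$. From every directed edge, some non-backtracking walk of bounded length goes twice around a triangle, and so is not a trail. The number of trails of length $j$ from a site is therefore $O((2-\delta_R)^j)$, for some $\delta_R>0$. By (11), the susceptibility stays bounded up to some $\theta>\theta_c$.

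Letting $R\to\infty$ slowly gives a sequence that satisfies (C1) and (C2) but has $\sqrt S(\beta_S-\beta_c)\to\infty$.

## 7. Summary and conclusions

We have shown that the rounding of the Ising transition has the same form on every sequence of locally tree-like regular expanders of a given degree. The scaling function (3) contains no adjustable constant, and the graph affects only the position of the window and the mean energy. When short cycles are as rare as in (5), the window is centred at the Bethe critical point. This proves the scaling functions proposed in [6] on the lattice used there, fixes their constants, and extends the regular-graph limit law of [9] to deterministic graphs, to the whole window and to the energy.

The proof gives no rate of convergence. In particular, we have not proved that the corrections to scaling are of order $S^{-1/2}$, as reported in [6].
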